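\documentclass[10pt]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{section}{chapter}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}\def\V{\mathbb{V}}
\newcommand{\Cc}{\mathring{C}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}

\title{Griffiths heights and pencils of K3 type:\\ a Northcott property independent of the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter

\begin{abstract}
Kato's finiteness conjecture concerns motives of bounded height and of fixed Hodge numbers. We show that, for pencils of K3 type, its geometric analogue holds without fixing the Hodge numbers.

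Firstly, using Kudla's Green functions and the Poisson formula, we write the stable Griffiths height of any transcendental variation of Hodge structures of K3 type over a curve as a sum of non-negative local terms. Together with the Kuga--Satake construction, this bounds the number of simple and of semistable degenerations by an absolute constant times the height. For nodal fibers the constant is $e^{2\pi}/2<268$, and it cannot be lowered below $252$.

We deduce that, over the projective line, the height of a variation with such degenerations bounds its rank, and determines its monodromy up to finitely many possibilities. This applies to Lefschetz pencils whose vanishing cohomology is of K3 type, uniformly in the dimension of the ambient variety.
\end{abstract}

\maketitle

\chapter*{Preface}

\textbf{0.1} In \cite{Mordant}, Mordant computes the Griffiths heights of pencils of projective hypersurfaces and of Lefschetz pencils. For hypersurfaces of given dimension and degree with nodal degenerations, he finds that the number of nodes is proportional to the height, unless the latter vanishes. The ratio of this number to the stable height is $54$ for quartic surfaces and $48$ for cubic fourfolds.

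His motivation is the conjecture of Kato and Koshikawa that motives of given type and of bounded height are finite in number. Over a complex function field, this suggests that the Griffiths height should bound the number of singular fibers, and then the variation of Hodge structures itself.

\textbf{0.2} We study this question for variations of K3 type, that is, with Hodge numbers $(1,n,1)$. For a fixed lattice, the expected bounds follow from the ampleness of the Hodge bundle on the Baily--Borel compactification, with constants depending on the lattice. Our main result is that they hold with \emph{absolute} constants. Over $\PP^1$, the integer $n$ is then itself bounded by the height, and finitely many monodromy representations occur below any given height, all ranks taken together.

\textbf{0.3} The proof rests on one function. A weighted sum of Kudla's Green functions, taken over all the non-zero vectors of the dual lattice, is non-negative. By the Poisson formula, the smooth part of its curvature is exactly the Chern form of the Hodge bundle. The height is therefore the total mass of its logarithmic poles, and each node creates a pole of mass at least $e^{-2\pi}$.

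\textbf{0.4} We do \emph{not} prove the geometric form of Kato's conjecture for arbitrary Hodge numbers. Our argument uses in an essential way that $h^{2,0}=1$.

\chapter*{Conventions and notation}

We denote by $C$ a connected smooth projective complex curve, by $\Delta$ a finite subset of $C$, and by $\Cc$ its complement. We let $dd^c:=(i/2\pi)\,\partial\bar\partial$, so that $dd^c\log|t|^2=\delta_0$. The Chern form of a Hodge bundle, taken with respect to the Hodge metric, is denoted by $c_1$.

We use the following classical facts about a polarized variation of Hodge structures (VHS) over $\Cc$.
\begin{enumerate}
\item[(a)] The Chern forms of the Hodge bundles are integrable. When the local monodromies are unipotent, their integrals are the degrees of the Deligne extensions \cite{Schmid, Peters}.
\item[(b)] The Hodge components of a global flat section are flat \cite[(7.22)]{Schmid}. The underlying local system is semisimple \cite[(7.25)]{Schmid}.
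\item[(c)] The period map extends holomorphically across a point of $\Delta$ where the local monodromy is trivial \cite[(9.5)]{Griffiths}.
\end{enumerate}

\mainmatter

\chapter{Introduction}

\section{The Griffiths height of a variation of K3 type}

\subsection{Variations of K3 type}
A \emph{VHS of K3 type} $\V$ over $\Cc$ consists of:
\begin{itemize}
\item a local system $L$ of free $\Z$-modules of rank $r=n+2$;
\item a flat symmetric form $(\cdot,\cdot):L\times L\to\Z$ of signature $(n,2)$;
\item a holomorphic line subbundle $\lambda\subset L\otimes\mathcal O$ whose local frames $\Omega$ satisfy $(\Omega,\Omega)=0$ and $(\Omega,\overline\Omega)<0$.
\end{itemize}
Its Hodge components are $\lambda$, $(\lambda\oplus\overline\lambda)^\perp$ and $\overline\lambda$. Up to a Tate twist and the sign of the form, every polarized integral VHS of weight $2k$ with $h^{k+1,k-1}=1$ and $h^{p,q}=0$ for $p>k+1$ is of this kind.

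We write $\hgt(\V)$ for its stable Griffiths height $\hgt_{GK,stab}(\V_\eta)$, as defined in \cite[1.2]{Mordant}. The determinant of the middle Hodge component has zero curvature, so by (a):
\begin{equation}\label{htint}
\hgt(\V)=2\int_{\Cc}c_1(\lambda).
\end{equation}

We say that $\V$ is \emph{transcendental} if $\lambda$ is not flat and if, for every non-zero local section $v$ of $L$, the holomorphic function $(v,\Omega)$ is not identically zero. When $\lambda$ is not flat, the orthogonal complement of the generic Hodge classes is transcendental and has the same height as $\V$.

\subsection{The height as a sum of local terms}
Let $L^\vee\supset L$ be the dual lattice, and let $D:=[L^\vee:L]$. We define a weight function on $L^\vee$ by:
$$w(v):=\begin{cases}1&\text{if }v\in L,\\ 1/(1+\sqrt D)&\text{otherwise.}\end{cases}$$
Let $x$ be a point of $C$ where the local monodromy has finite order $m$, for instance a point of $\Cc$. Let $t=s^m$ be a local coordinate centered at $x$. By (c), $\lambda$ admits a frame $\Omega(s)$ which is holomorphic and non-zero at $s=0$. When $\V$ is transcendental, we put:
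\begin{equation}\label{defmu}
\mu_x:=\frac1m\sum_{v\in L^\vee-\{0\}}w(v)\,e^{-\pi(v,v)}\,\ord_{s=0}\big(v,\Omega(s)\big).
\end{equation}
Only the Hodge classes of the fiber at $s=0$ contribute to this sum.

\begin{theorem}\label{thmA}
Let $\V$ be a transcendental VHS of K3 type over $\Cc$, with arbitrary local monodromies. There are non-negative real numbers $(\mu_x)_{x\in C}$, given by \eqref{defmu} at every point where the local monodromy is finite, such that:
$$\hgt(\V)=2\sum_{x\in C}\mu_x.$$
\end{theorem}

At the other points, $\mu_x$ is the coefficient of the logarithmic growth of an explicit function; see Section \ref{secproofA}. Observe that $w(v)=1$ on $L$, whatever the rank and the discriminant of $L$.

\section{Singular fibers and the Northcott property}

\subsection{Bounds on the number of singular fibers}
Let $x$ be a point of $\Delta$, and $T_x$ its local monodromy.

We call $x$ \emph{simple, of Milnor number $k_x$}, if a nearby fiber of $L$ contains a root system of type ADE and of rank $k_x\geq1$, made of vectors $\delta$ with $(\delta,\delta)=2$, of which $T_x$ is a Coxeter element. This is the monodromy of a family with smooth total space whose fiber acquires simple singularities, provided the vanishing cycles lie in $L$. One non-degenerate critical point gives $k_x=1$.

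We call $x$ \emph{semistable} if $T_x$ is unipotent and $T_x\neq1$.

\begin{theorem}\label{thmB}
For every curve $C$ and every transcendental VHS of K3 type $\V$ over $\Cc$, the following inequalities hold:
\begin{equation}\label{ineqsimple}
\sum_{x\ \mathrm{simple}}k_x\leq\frac{e^{2\pi}}{2}\,\hgt(\V),
\end{equation}
and:
\begin{equation}\label{ineqss}
\#\{x\in\Delta\mid x\ \mathrm{semistable}\}\leq\pi e\;\hgt(\V).
\end{equation}
\end{theorem}

The two constants are approximately $267.75$ and $8.54$. The first one cannot be replaced by any number smaller than $252$; see Remark \ref{sharp}.

\subsection{Finiteness}
Over the projective line, the number of singular fibers controls the rank. This leads to our main result.

\begin{theorem}\label{thmC}
Let $\V$ be a transcendental VHS of K3 type over $\PP^1-\Delta$, such that every point of $\Delta$ is simple or semistable. Then:
$$|\Delta|\leq277\,\hgt(\V)\quad\text{and}\quad\rk L\leq143\,\hgt(\V).$$
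Moreover, for every real number $B$, the pairs $(\PP^1-\Delta,L)$ attached to such variations with $\hgt(\V)\leq B$ fall into finitely many classes, up to homeomorphisms of the base and isomorphisms of integral local systems.
\end{theorem}

Neither the set $\Delta$, nor its cardinality, nor the Hodge number $n$, nor the discriminant $D$ is fixed in this statement.

\subsection{Application to Lefschetz pencils}
Let $V$ be a connected smooth projective complex variety of odd dimension $N=2k+1\geq3$, embedded in some projective space. Consider a Lefschetz pencil of hyperplane sections of $V$, with base locus $Z\subset V$ and set of critical points $\Sigma$. Let $\V$ be the VHS defined by its vanishing cohomology. The formulas of \cite{Mordant} for Lefschetz pencils give:
$$\hgt(\V)=\frac1{12}\int_V\big(1-c_1(\mathcal O_V(1))\big)^{-2}c_1(\Omega^1_V)\,c(\Omega^1_V)+\frac{\chi_{\mathrm{top}}(V)}{12}+\frac{N-1}{24}\,|\Sigma|.$$

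\begin{corollary}\label{corD}
If $\V$ is of K3 type, then:
$$2\rk\V\leq|\Sigma|\leq\frac{e^{2\pi}}2\,\hgt(\V)\leq e^{2\pi}\big(1+h^{k+2,k-1}(V)+h^{k+1,k-2}(Z)\big).$$
For every real number $B$, only finitely many vanishing lattices and monodromy groups arise from such pencils with $\hgt(\V)\leq B$, the dimension of $V$ being arbitrary.
\end{corollary}

\section{Relation to earlier work}

The Northcott property is conjectured in \cite{Kato14} and \cite{Koshikawa}, and its geometric form is discussed in \cite{MordantGIT}. Deligne \cite{Deligne87} proves finiteness when the curve $\Cc$ and the rank are both fixed. For the curves in one fixed period image, boundedness follows from the Baily--Borel compactifications of Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT}. For hypersurfaces of fixed dimension and degree, Park \cite{Park} compares the Griffiths height with the GIT height. All these results fix the rank. Automorphic forms on particular lattices are applied to the singular fibers of families of K3 surfaces in \cite{BKPS}.

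The tools that we use are classical. The Green functions of Section \ref{secKudla} and their differential equation are due to Kudla \cite{Kudla}, and the resulting Schwartz form is that of Kudla and Millson \cite{KM}. For even lattices and finite local monodromies, Theorem \ref{thmA} can also be obtained by evaluating at $\tau=i$ the functional equation of the generating series of Noether--Lefschetz numbers \cite{KM, Borcherds99, MP}. The behavior of this series in degenerating families is studied in \cite{Garcia} and \cite{EGT}. Using positivity at the self-dual point to get universal bounds is an idea familiar from the modular bootstrap \cite{Hellerman}. Our direct proof needs no analysis of the degenerations.

Proposition \ref{weightone} is a function field form of a known lower bound for Faltings heights, see \cite{Autissier} and \cite{dJS}; we include a proof. What we have not found in the literature is the resulting uniformity in the lattice, that is, Theorems \ref{thmB} and \ref{thmC} and Corollary \ref{corD}.

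\chapter{Green functions and the local decomposition of the height}

In this chapter we prove Theorem \ref{thmA} and the inequality \eqref{ineqsimple}. Throughout, $\V$ is a transcendental VHS of K3 type over $\Cc$.

\section{Non-negative potentials on a punctured curve}

\begin{lemma}\label{potential}
Let $\omega$ be a smooth non-negative $(1,1)$-form on $\Cc$ with finite integral. Let $G\geq0$ be a locally integrable function on $\Cc$ such that $dd^cG=\omega-\nu$, where $\nu$ is a positive measure. For $x\in\Delta$ and a local coordinate $t$ centered at $x$, the limit:
\begin{equation}\label{lelong}
\ell_x(G):=\lim_{\rho\to0}\ \frac{1}{\log\rho^{-2}}\cdot\frac1{\pi\rho^2}\int_{|t|<\rho}G
\end{equation}
exists in $[0,\infty[$. Moreover:
$$\int_{\Cc}\omega=\nu(\Cc)+\sum_{x\in\Delta}\ell_x(G).$$
\end{lemma}

\begin{proof}
After rescaling $t$, we may work on the disk $|t|<1/2$. Let $u(t):=\int_{|t'|<1/2}\log|t-t'|^2\,\omega(t')$. This function is subharmonic and non-positive, and $dd^cu=\omega$ has no atom at $0$.

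On the punctured disk, $u-G$ agrees almost everywhere with a non-positive subharmonic function. It therefore extends to a subharmonic function on the disk. Its Riesz measure is $\nu+\ell\delta_0$, where $\ell\geq0$ is its Lelong number. As the Lelong number of $u$ is zero, $\ell$ is the limit \eqref{lelong}.

Hence $G$ is integrable on $C$, and $dd^cG=\omega-\nu-\sum_x\ell_x(G)\delta_x$ as currents on $C$. We conclude by integrating over $C$.
\end{proof}

\section{Kudla's Green functions and the Poisson formula}\label{secKudla}

We work on a disk in $\Cc$, with coordinate $t$, on which $L$ is trivialized and $\lambda$ has a frame $\Omega$. Let us write $\partial_t$, $\partial_{\bar t}$ for the derivatives in $t$ and $\bar t$, and put:
$$h:=-(\Omega,\overline\Omega),\qquad\kappa:=-\partial_t\partial_{\bar t}\log h,\qquad\xi:=\partial_t\Omega-(\partial_t\log h)\,\Omega.$$
Thus $c_1(\lambda)=\kappa\,(i/2\pi)\,dt\wedge d\bar t$. By differentiating the relations $(\Omega,\Omega)=0$ and $(\Omega,\overline\Omega)=-h$, we get:
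\begin{equation}\label{xi}
(\xi,\Omega)=(\xi,\overline\Omega)=0\quad\text{and}\quad(\xi,\overline\xi)=h\kappa.
\end{equation}
In particular $\xi$ is of type $(1,1)$, and $\kappa\geq0$.

For $v$ in $L_\R$, we define:
$$p_v:=(v,\Omega),\qquad R_v:=2|p_v|^2/h,\qquad S_v:=2|(v,\xi)|^2/h.$$
The number $-R_v$ is the square of the projection of $v$ on the negative plane spanned by the real and imaginary parts of $\Omega$. The Hodge norm of $v$ is therefore given by:
$$|v|_t^2=(v,v)+2R_v.$$
Finally, let $\beta(a):=\int_a^\infty e^{-u}\,du/u$, and let:
$$g_v:=e^{-\pi(v,v)}\beta(2\pi R_v),\qquad\varphi(v):=(2\pi S_v-\kappa)\,e^{-\pi|v|_t^2}.$$

\begin{lemma}\label{kudla}
If $p_v$ is not identically zero, then:
$$dd^cg_v=\varphi(v)\,\frac i{2\pi}\,dt\wedge d\bar t-e^{-\pi(v,v)}\,[\operatorname{div}p_v].$$
\end{lemma}

\begin{proof}
Away from the zeros of $p_v$, we have $\partial_t\log R_v=(v,\xi)/p_v$. Consequently:
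$$|\partial_t\log R_v|^2=S_v/R_v\quad\text{and}\quad\partial_t\partial_{\bar t}\log R_v=\kappa.$$
As a function of $\log R$, the function $\beta(2\pi R)$ has first derivative $-e^{-2\pi R}$ and second derivative $2\pi R\,e^{-2\pi R}$. The chain rule gives $\partial_t\partial_{\bar t}g_v=\varphi(v)$ outside the zeros of $p_v$.

Since $\beta(a)+\log a$ is an entire function of $a$, the function $g_v+e^{-\pi(v,v)}\log|p_v|^2$ is smooth. The Poincar\'e--Lelong formula completes the proof.
\end{proof}

\begin{lemma}\label{poisson}
At every point of the disk, the following equality holds:
$$\sum_{v\in L^\vee-\{0\}}w(v)\,\varphi(v)=\kappa.$$
\end{lemma}

\begin{proof}
We endow $L_\R$ with the Hodge norm, and consider the associated Fourier transform. For any quadratic form $S$, the transform of $S(v)e^{-\pi|v|_t^2}$ is:
$$\big(\operatorname{tr}S/2\pi-S(v)\big)\,e^{-\pi|v|_t^2}.$$
By \eqref{xi}, the trace of $v\mapsto S_v$ is $2(\xi,\overline\xi)/h=2\kappa$. Hence $\widehat\varphi=-\varphi$.

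The covolume of $L$ is $\sqrt D$. The Euclidean dual of $L$ is the image of $L^\vee$ by the isometry which is $+1$ on the part of type $(1,1)$ and $-1$ on the negative plane. This isometry preserves $\varphi$, because $\xi$ is of type $(1,1)$. The Poisson formula therefore reads:
$$\sum_{v\in L}\varphi(v)+D^{-1/2}\sum_{v\in L^\vee}\varphi(v)=0.$$
Dividing by $1+D^{-1/2}$, we obtain $\sum_{v\in L^\vee}w(v)\varphi(v)=0$. It remains to observe that $\varphi(0)=-\kappa$.
\end{proof}

\section{Convergence of the sum of the Green functions}

The zeros of the functions $p_v$ are in general dense, and $p_v$ may vanish identically for irrational vectors $v$. The convergence of $\sum g_v$ thus requires a Diophantine estimate.

Let $K\subset L_\R$ be the local subsystem formed by the vectors $v$ such that $p_v$ vanishes identically. It is of type $(1,1)$, hence positive definite, and $L_\R=K\oplus K^\perp$. Let $P$ be the projector onto $K^\perp$. We fix a norm $\|\cdot\|$ on one fiber of $L_\R$.

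\begin{lemma}\label{liouville}
There are positive constants $c$ and $A$ such that $\|Pv\|\geq c\,\|v\|^{-A}$ for every non-zero $v$ in $L^\vee$.
\end{lemma}

\begin{proof}
Let $E$ be the algebra of endomorphisms of the local system $L_\Q$. Then $P$ belongs to $E\otimes\C$, and we claim that it is central.

By (b), the algebra $E\otimes\C$ is spanned by elements $a$ of pure Hodge type $(j,-j)$. For such an element, $a(K_\C)$ is a local subsystem of type $(1+j,1-j)$. If $j\neq0$, it vanishes, because neither $\lambda$ nor $\overline\lambda$ is flat. If $j=0$, it is everywhere orthogonal to $\lambda$ and $\overline\lambda$, hence contained in $K_\C$. So every element of $E\otimes\C$ preserves $K_\C$. As $E$ is stable under adjunction, every element also preserves $K_\C^\perp$. This proves the claim.

The central idempotents of $E\otimes\C$ are defined over $\overline\Q$. The matrix of $P$ in a basis of $L^\vee$ therefore has its entries in a number field.

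Since $\V$ is transcendental, $Pv\neq0$ for $v\neq0$ in $L^\vee$. A non-zero coordinate of $Pv$ is an element of this number field with bounded denominator, all of whose conjugates are $O(\|v\|)$. Its norm over $\Q$ is bounded below in absolute value, and the lemma follows.
\end{proof}

\begin{proposition}\label{green}
The series:
$$G:=\sum_{v\in L^\vee-\{0\}}w(v)\,g_v$$
converges in $L^1_{\mathrm{loc}}$ to a non-negative function on $\Cc$. With $\mu_x$ defined by \eqref{defmu}, it satisfies:
\begin{equation}\label{ddcG}
dd^cG=c_1(\lambda)-\sum_{x\in\Cc}\mu_x\,\delta_x.
\end{equation}
\end{proposition}

\begin{proof}
We have $e^a\beta(a)=\int_0^\infty e^{-u}\,du/(u+a)\leq1+\log(1+1/a)$. On a relatively compact disk $\mathbb D$, the Hodge norms are uniformly equivalent to $\|\cdot\|$, and $h$ is bounded. Hence there are positive constants $c'$ and $C'$ such that:
$$0\leq g_v\leq C'e^{-c'\|v\|^2}\big(1+\log^+|p_v|^{-1}\big)\quad\text{on }\mathbb D.$$

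When $u$ runs over the unit sphere of $K^\perp$, the functions $p_u$ form a compact family of non-zero holomorphic functions on a neighborhood of $\overline{\mathbb D}$. The subharmonic functions $\log|p_u|$ are therefore bounded in $L^1(\mathbb D)$. As $p_v=p_{Pv}$, Lemma \ref{liouville} shows that:
$$\int_{\mathbb D}\log^+|p_v|^{-1}=O\big(\log(2+\|v\|)\big).$$
This proves the convergence.

The functions $g_v$ do not depend on the frame $\Omega$, and the monodromy permutes them while preserving $w$. So $G$ is well defined on $\Cc$. The series $\sum w(v)\varphi(v)$ converges locally uniformly. Summing the equations of Lemma \ref{kudla} and using Lemma \ref{poisson}, we obtain \eqref{ddcG}.
\end{proof}

\section{Proof of Theorem \ref{thmA} and of \eqref{ineqsimple}}\label{secproofA}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $x$ in $\Delta$, we let $\mu_x:=\ell_x(G)$. Lemma \ref{potential}, applied to \eqref{ddcG}, gives:
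$$\int_{\Cc}c_1(\lambda)=\sum_{x\in C}\mu_x.$$
By \eqref{htint}, this is the required equality.

Assume that the local monodromy at $x\in\Delta$ has finite order $m$. The pullback of $\V$ by $t=s^m$ extends to a disk around $s=0$, and the proof of Proposition \ref{green} applies on this disk. The Lelong number at $s=0$ of the pullback of $-G$ is thus the sum appearing in \eqref{defmu}. It is also equal to $m\,\ell_x(G)$. This establishes \eqref{defmu}.
\end{proof}

The inequality \eqref{ineqsimple} now follows from the next proposition.

\begin{proposition}
If $x$ is a simple point, then $\mu_x\geq k_x\,e^{-2\pi}$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the root system attached to $x$. The Coxeter element $T:=T_x$ has finite order $m$. It is the identity on $\Phi^\perp$, and it has no non-zero fixed vector in the span of $\Phi$.

In the coordinate $s$, we have $\lambda_{\zeta s}=T\lambda_s$ for some primitive $m$-th root of unity $\zeta$. In particular $\Omega(0)$ is an eigenvector of $T$. It cannot lie in the complex span of $\Phi$, on which $(v,\overline v)$ is positive. So it lies in $\Phi^\perp_\C$, and it is fixed by $T$. Replacing $\Omega(s)$ by the average of the $T^{-j}\Omega(\zeta^js)$, we may assume that:
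$$\Omega(\zeta s)=T\,\Omega(s).$$

Consider an irreducible component of $\Phi$, of rank $k'$ and Coxeter number $h'$. The integer $h'$ divides $m$. The component contains $k'h'$ roots, each of which is fixed by $T^{h'}$. For such a root $\delta$, we have $p_\delta(\zeta^{h'}s)=p_\delta(s)$ and $p_\delta(0)=0$. Hence $\ord_0p_\delta\geq m/h'$.

As $w(\delta)=1$ and $(\delta,\delta)=2$, this component contributes at least $k'e^{-2\pi}$ to \eqref{defmu}. We conclude by summing over the components.
\end{proof}

\begin{remark}\label{sharp}
Let $L$ be the even unimodular lattice of signature $(10,2)$. The Borcherds product \cite{Borcherds95} attached to $E_4^2/\eta^{24}=q^{-1}+504+\cdots$ has weight $252$. Its divisor on the period domain is the sum of the hyperplanes orthogonal to the roots, each taken once.

A general complete intersection curve in the Baily--Borel compactification avoids the boundary, and meets the branch locus transversally, at general points of the image of these hyperplanes. After a double covering unramified over these points, which removes the sign ambiguity due to $-1\in\mathrm O(L)$, it carries a transcendental VHS whose singular points are all simple with $k_x=1$. The Borcherds product vanishes to order $1/2$ at each of them. Their number is therefore $504\int c_1(\lambda)=252\,\hgt(\V)$.
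\end{remark}

\chapter{Semistable degenerations and the Kuga--Satake construction}

This chapter is devoted to the proof of \eqref{ineqss}.

\section{An inequality in weight one}

\begin{proposition}\label{weightone}
Let $H$ be a polarized integral VHS of type $(1,0),(0,1)$ over $\Cc$. Let $\Delta'\subset\Delta$ be a set of points where the local monodromy has the form $\pm\exp N_x$, with $N_x$ nilpotent. Then:
$$\sum_{x\in\Delta'}\rk N_x\leq2\pi e\int_{\Cc}c_1(F^1H).$$
\end{proposition}

\begin{proof}
By Zarhin's trick \cite{Zarhin}, $H^4\oplus(H^\vee)^4$ admits a principal polarization. Passing to it multiplies both sides by $8$. So we may assume that $H$ is principally polarized, of rank $2g$.

Let $\tau$ be a point of the Siegel half-space, and $Y$ its imaginary part, seen as a quadratic form. For $a,b$ in $\R^g$, consider the theta constant:
$$\vartheta_{a,b}(\tau):=\sum_{j\in\Z^g}\exp\big(\pi i\,{}^t(j+b)\tau(j+b)+2\pi i\,{}^t(j+b)a\big),$$
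and let:
$$I(\tau):=-\frac12\log\det Y-\int_{[0,1]^{2g}}\log|\vartheta_{a,b}(\tau)|^2\,da\,db.$$
By the theta transformation formula, $I$ is invariant under $\mathrm{Sp}_{2g}(\Z)$. It therefore defines a function on $\Cc$. The last integral is finite, and is a plurisubharmonic function of $\tau$. Hence:
\begin{equation}\label{ddcI}
dd^cI\leq\tfrac12\,c_1(F^1H).
\end{equation}

By the Parseval formula, the integral of $|\vartheta_{a,b}|^2$ with respect to $a$ equals $\Theta(b):=\sum_je^{-2\pi Y(j+b)}$. The integral of $\Theta$ over $[0,1]^g$ is $\det(2Y)^{-1/2}$. Applying Jensen's inequality twice, we get:
\begin{equation}\label{lowerI}
I\geq-\frac12\log\det Y-\int_{[0,1]^g}\log\Theta(b)\,db\geq0.
\end{equation}

Let $x$ be a point of $\Delta'$, with local coordinate $t$, and let $\rho:=\rk N_x$, which we may assume positive. By the nilpotent orbit theorem, in a suitable integral symplectic basis we have:
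$$\tau=\frac{\log t}{2\pi i}\begin{pmatrix}M&0\\0&0\end{pmatrix}+\tau_0(t).$$
Here $M$ is a positive definite integral matrix of size $\rho$, the matrix $\tau_0$ is holomorphic at $0$, and the lower diagonal block of $\tau_0(0)$ has positive definite imaginary part.

Let $y:=(4\pi)^{-1}\log|t|^{-2}$. For $t$ small, there are positive constants $c$ and $\varepsilon$ such that $Y\geq(y-c)(M\oplus0)+\varepsilon\,\mathrm{Id}$. Denote by $b'$ the first $\rho$ coordinates of $b$, and let $q(b'):=\min_{j\in\Z^\rho}M(j+b')$. We obtain:
$$\log\Theta(b)\leq-2\pi y\,q(b')+O(1)\quad\text{and}\quad\log\det Y=O(\log y).$$

To bound the mean value $\overline q$ of $q$ on $[0,1]^\rho$, we use Jensen's inequality and the fact that $\det M\geq1$:
$$\exp(-\pi e\,\overline q)\leq\int_{[0,1]^\rho}\exp(-\pi e\,q)\leq\int_{\R^\rho}\exp(-\pi e\,M)\leq e^{-\rho/2}.$$
Hence $\overline q\geq\rho/(2\pi e)$, and \eqref{lowerI} yields:
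$$I\geq\frac{\rho}{4\pi e}\log|t|^{-2}-O(\log y).$$
Thus $\ell_x(I)\geq\rk N_x/(4\pi e)$. The proposition follows from \eqref{ddcI}, \eqref{lowerI} and Lemma \ref{potential}.
\end{proof}

\section{Application to variations of K3 type}

Let $\V$ be a transcendental VHS of K3 type, of rank $r$. As $\lambda$ is not flat, $r\geq3$. We may assume that $\Delta$ is not empty. Let $\Cl=\Cl^+\oplus\Cl^-$ be the Clifford algebra of a fiber of $L_\Q$, and let $g:=2^{r-2}$.

\begin{lemma}\label{KS}
There are a connected \'etale covering $\Cc'\to\Cc$, of degree $m\leq2^{b_1(\Cc)}$, and a polarized integral VHS $H$ of weight one and rank $2g$ over $\Cc'$, with the following properties.
\begin{enumerate}
\item The pullback of $L_\Q$ is a local subsystem of $\operatorname{End}(H_\Q)$.
\item The equality $c_1(F^1H)=(g/2)\,c_1(\lambda)$ holds on $\Cc'$.
\item The covering is unramified over the semistable points. Above them, the local monodromy of $H$ is $\pm\exp N$, with $N$ nilpotent and $\rk N\geq g/2$.
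\end{enumerate}
\end{lemma}

\begin{proof}
The determinant and the spinor norm of the monodromy define a morphism from $\pi_1(\Cc)$ to the group $\{\pm1\}\times\Q^\times/\Q^{\times2}$, of exponent $2$. Let $\Cc'$ be the covering defined by its kernel. Its degree is at most $2^{b_1(\Cc)}$.

The monodromy of $L$ over $\Cc'$ lies in the image of $\Spin(\Q)$. As $\pi_1(\Cc')$ is free, it lifts to $\Spin(\Q)$. The lifted group is finitely generated. It is relatively compact in $\Spin(\Q_p)$ for every prime $p$, because its image preserves $L$ and $\Spin\to\mathrm{SO}$ is finite. So it preserves some lattice $H$ in $\Cl^+$, on which it acts by left multiplication.

The Kuga--Satake construction \cite{Deligne72} makes $H$ a polarized VHS of weight one, with:
$$F^1H=\Omega\cdot\Cl^-_\C=\{z\in\Cl^+_\C\mid\Omega z=0\}.$$
Let us fix a non-isotropic vector $v_0$ in the fiber of $L$. The map sending $v$ to the endomorphism $z\mapsto vzv_0$ is injective and $\Spin$-equivariant. This proves (1).

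This map induces an isomorphism $\lambda\otimes(H_\C/F^1H)\simeq F^1H$ of homogeneous vector bundles over the period domain. By homogeneity, its determinant is an isometry up to a constant factor. Hence $g\,c_1(\lambda)-c_1(F^1H)=c_1(F^1H)$, which is (2).

Let $T_x=\exp N_x$ be the monodromy at a semistable point. It is a square in $\mathrm O(L_\Q)$, so the covering is unramified over $x$. Since $\lambda$ has rank one, the limit mixed Hodge structure shows that the non-trivial Jordan blocks of $N_x$ are either one block of size $3$ or two blocks of size $2$. In both cases:
\begin{equation}\label{ranktwo}
\rk N_x=2.
\end{equation}
Being skew and nilpotent, $N_x$ has the form $v\mapsto(v,e_2)e_1-(v,e_1)e_2$, where $e_1,e_2$ are independent and $(e_1,e_1)=(e_1,e_2)=0$.

The lifts of $T_x$ are $\pm\exp N$, where $N$ is left multiplication by a non-zero multiple of $e_1e_2$. The dimension of $e_1e_2\Cl^+$ is $2^{r-2}$ if $(e_2,e_2)\neq0$, and $2^{r-3}$ otherwise. This proves (3).
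\end{proof}

\begin{proof}[Proof of \eqref{ineqss}]
Let $n_\infty$ be the number of semistable points. There are $m\,n_\infty$ points above them. Proposition \ref{weightone}, applied to $H$, gives:
$$m\,n_\infty\cdot\frac g2\leq2\pi e\cdot\frac g2\cdot m\int_{\Cc}c_1(\lambda).$$
The factors $m$ and $g$ cancel. By \eqref{htint}, we get $n_\infty\leq\pi e\,\hgt(\V)$.
\end{proof}

\chapter{Pencils over the projective line}

\section{Proof of Theorem \ref{thmC}}

\subsection{The number of singular points and the rank}
By Theorem \ref{thmB}, we have:
$$|\Delta|\leq(e^{2\pi}/2+\pi e)\,\hgt(\V)\leq277\,\hgt(\V).$$

By (b), the invariants of $L_\Q$ form a constant Hodge substructure. It does not contain $\lambda$, which is not flat. So it is of type $(1,1)$, and it vanishes because $\V$ is transcendental.

Let $j$ be the inclusion of $\PP^1-\Delta$ in $\PP^1$. The group $H^0(\PP^1,j_*L_\Q)$ is zero, and so is $H^2(\PP^1,j_*L_\Q)$ by duality. Computing the Euler characteristic, we obtain:
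\begin{equation}\label{euler}
\sum_{x\in\Delta}\rk(T_x-1)-2\rk L=\dim H^1(\PP^1,j_*L_\Q)\geq0.
\end{equation}
The rank of $T_x-1$ is $k_x$ at a simple point. It is $2$ at a semistable point, by \eqref{ranktwo}. Theorem \ref{thmB} therefore gives:
$$\rk L\leq(e^{2\pi}/4+\pi e)\,\hgt(\V)\leq143\,\hgt(\V).$$

\subsection{Finiteness of the monodromy}
Assume that $\hgt(\V)\leq B$. In this subsection, ``bounded'' means bounded in terms of $B$ alone. We have just seen that $|\Delta|$ and $\rk L$ are bounded. So are the integers $m$ and $g$ of Lemma \ref{KS}.

The principally polarized variation $H^4\oplus(H^\vee)^4$ acquires a level $3$ structure on a further \'etale covering of bounded degree. We thus obtain a smooth projective curve $C''$ and a morphism $f:C''\to\PP^1$ of bounded degree, \'etale over $\PP^1-\Delta$. We also obtain a morphism:
$$\phi:C''\longrightarrow\mathcal A^*_{8g,3}$$
to the Satake compactification, which sends $f^{-1}(\PP^1-\Delta)$ into the fine moduli space $\mathcal A_{8g,3}$.

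The genus of $C''$ is bounded, by the Riemann--Hurwitz formula. The determinant of the Hodge bundle extends to an ample $\Q$-line bundle on $\mathcal A^*_{8g,3}$, whose pullback by $\phi$ is the determinant of the Deligne extension \cite[V.2]{FC}. By (a) and Lemma \ref{KS}(2), its degree on $C''$ is $2g\deg(f)\,\hgt(\V)$, and this is bounded.

The quadruples $(\Delta,C'',f,\phi)$ are therefore parametrized by a complex scheme of finite type. By generic topological triviality \cite{Verdier} and Noetherian induction, they fall into finitely many topological types. Let $\mathcal H$ be the universal rational local system of weight one on $\mathcal A_{8g,3}$. Up to homeomorphism, there are then finitely many possibilities for $\PP^1-\Delta$ equipped with the local system:
$$\mathcal W:=f_*\operatorname{End}(\phi^*\mathcal H).$$

By Lemma \ref{KS}(1), $L_\Q$ embeds in $f_*f^*L_\Q$, hence in $\mathcal W$. By (b), $\mathcal W$ is semisimple. So it has finitely many isomorphism classes of local subsystems, and these are semisimple. By the Jordan--Zassenhaus theorem, each of them contains finitely many isomorphism classes of monodromy invariant lattices. This completes the proof. \qed

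\section{Proof of Corollary \ref{corD}}

Let $L$ be the lattice generated by the vanishing cycles, modulo torsion, equipped with $(-1)^k$ times the intersection form. By Picard--Lefschetz theory and the hard Lefschetz theorem, this form is non-degenerate and $L_\C$ is irreducible \cite[4.4]{Deligne80}. Each local monodromy is the reflection in a vanishing cycle $\delta$, with $(\delta,\delta)=2$. By the Hodge--Riemann relations, the form has the signs required in Chapter 1.

Irreducibility implies that $\lambda$ is not flat and that there is no generic Hodge class. So $\V$ is transcendental, and it has $|\Sigma|$ singular points, all simple with $k_x=1$. The first two inequalities of the corollary follow from \eqref{euler} and \eqref{ineqsimple}.

At each singular point, the equivariant frame $\Omega(s)$ of Section \ref{secproofA} is a single-valued section of $\lambda$ in the variable $t$, whose Hodge norm is bounded above and below. These frames extend $\lambda$ to a line bundle on $\PP^1$, of degree $d=\hgt(\V)/2$.

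The holomorphic $1$-forms with values in this line bundle are square integrable, and they form a space of dimension $d-1$. By Zucker's theory \cite{Zucker}, this space injects into the component of type $(k+2,k-1)$ of $H^1(\PP^1,j_*L_\C)$. Moreover $H^1(\PP^1,j_*L_\Q)$ is a subquotient Hodge structure of the cohomology in degree $N$ of the blow-up of $V$ along $Z$, which is:
$$H^N(V,\Q)\oplus H^{N-2}(Z,\Q)(-1).$$
Hence $d\leq1+h^{k+2,k-1}(V)+h^{k+1,k-2}(Z)$. This is the last inequality.

Finally, Theorem \ref{thmC} leaves finitely many possibilities for the local system $L$ when the height is bounded. The local system determines the bilinear form. Indeed an invariant form is unique up to a scalar, by irreducibility, and this scalar is fixed by the condition $(\delta,\delta)=2$, where $\delta$ is a primitive vector in the $(-1)$-eigenspace of a local monodromy. \qed

\backmatter
\begin{thebibliography}{BFMT25}

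\bibitem[Aut06]{Autissier} P. Autissier, \emph{Hauteur de Faltings et hauteur de N\'eron--Tate du diviseur th\^eta}, Compos. Math. 142 (2006).

\bibitem[BFMT25]{BFMT} B. Bakker, S. Filipazzi, M. Mauri, J. Tsimerman, \emph{Baily--Borel compactifications of period images and the b-semiampleness conjecture}, arXiv:2508.19215.

\bibitem[Bor95]{Borcherds95} R. Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\R)$ and infinite products}, Invent. Math. 120 (1995).

\bibitem[Bor99]{Borcherds99} R. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999).

\bibitem[BKPS98]{BKPS} R. Borcherds, L. Katzarkov, T. Pantev, N. Shepherd-Barron, \emph{Families of K3 surfaces}, J. Algebraic Geom. 7 (1998).

\bibitem[dJS22]{dJS} R. de Jong, F. Shokrieh, \emph{Faltings height and N\'eron--Tate height of a theta divisor}, Compos. Math. 158 (2022).

\bibitem[Del72]{Deligne72} P. Deligne, \emph{La conjecture de Weil pour les surfaces K3}, Invent. Math. 15 (1972).

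\bibitem[Del80]{Deligne80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[Del87]{Deligne87} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Progr. Math. 67, Birkh\"auser, 1987.

\bibitem[EGT23]{EGT} P. Engel, F. Greer, S. Tayou, \emph{Mixed mock modularity of special divisors}, preprint, 2023.

\bibitem[FC90]{FC} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Gar23]{Garcia} L. Garc\'ia, \emph{Kudla--Millson forms and one-variable degenerations of Hodge structure}, preprint, 2023.

\bibitem[Gri70]{Griffiths} P. Griffiths, \emph{Periods of integrals on algebraic manifolds III}, Publ. Math. IH\'ES 38 (1970).

\bibitem[Hel11]{Hellerman} S. Hellerman, \emph{A universal inequality for CFT and quantum gravity}, J. High Energy Phys. (2011).

\bibitem[Kat14]{Kato14} K. Kato, \emph{Heights of motives}, Proc. Japan Acad. Ser. A 90 (2014).

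\bibitem[Kos15]{Koshikawa} T. Koshikawa, \emph{On heights of motives with semistable reduction}, arXiv:1505.01873.

\bibitem[Kud97]{Kudla} S. Kudla, \emph{Central derivatives of Eisenstein series and height pairings}, Ann. of Math. 146 (1997).

\bibitem[KM90]{KM} S. Kudla, J. Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES 71 (1990).

\bibitem[MP07]{MP} D. Maulik, R. Pandharipande, \emph{Gromov--Witten theory and Noether--Lefschetz theory}, arXiv:0705.1653.

\bibitem[Mor22]{Mordant} T. Mordant, \emph{Griffiths heights and pencils of hypersurfaces}, arXiv:2212.11019.

\bibitem[Mor25]{MordantGIT} T. Mordant, \emph{Pencils of projective hypersurfaces, Griffiths heights and geometric invariant theory. I}, arXiv:2506.15334.

\bibitem[Par26]{Park} S. G. Park, \emph{Indeterminacy of period map and Griffiths heights for hypersurfaces}, arXiv:2610.34429.

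\bibitem[Pet84]{Peters} C. Peters, \emph{A criterion for flatness of Hodge bundles over curves and geometric applications}, Math. Ann. 268 (1984).

\bibitem[Sch73]{Schmid} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem[Ver76]{Verdier} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976).

\bibitem[Zar85]{Zarhin} Yu. Zarhin, \emph{A finiteness theorem for unpolarized Abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. 79 (1985).

\bibitem[Zuc79]{Zucker} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).

\end{thebibliography}
\end{document}
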